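\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Free Double Arrangements and the Primitive Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C35; 20F55}

\begin{document}

\begin{abstract}
Solomon and Terao proved that a Coxeter arrangement with every hyperplane doubled is free. We prove the converse: a real arrangement has a free double if and only if it is a product of Coxeter arrangements and arrangements of rank at most two. Over $\C$, in rank at least three, we show that the vector field obtained by inverting K.~Saito's primitive derivation has an analogue only for well-generated groups generated by reflections of order two. We also show that Shi arrangements are the only free deformations, with two hyperplanes in each direction, of irreducible rational arrangements of rank at least three. The proofs rest on a Fuchsian system attached to a basis of the module of multiderivations.
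\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\A$ be a finite set of linear hyperplanes in $V=\C^\ell$, with defining forms $\alpha_H\in V^*$. Write $S=\C[x_1,\dots,x_\ell]$ and $\Der_S=\bigoplus_i S\partial_i$. For $m\geq0$, Ziegler \cite{zie} introduced the graded module
\[
D(\A,m)=\{\theta\in\Der_S\mid \theta(\alpha_H)\in\alpha_H^mS\text{ for all }H\in\A\}.
\]
If it is free, the degrees of the coefficients of a homogeneous basis are called its exponents. It is always free when $\A$ has rank at most two. We call $(\A,2)$ the \emph{double} of $\A$.

Let $\A$ be an irreducible Coxeter arrangement with Coxeter number $h$. Solomon and Terao \cite{st} found that $D(\A,2)$ is free with exponents $(h,\dots,h)$, and Terao \cite{ter} then proved freeness for all $m$. The mechanism is K.~Saito's primitive derivation $D$ \cite{sai}. If $E$ is the Euler vector field, the partial derivatives of $\nabla_D^{-1}E$ form a basis of $D(\A,2)$ \cite{yos-prim}. This theory extends to well-generated complex reflection groups \cite{hmrs,arsy}; see \cite{aefy} for arbitrary complex reflection groups.

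For a root system $\Phi$, the double can be deformed to the Shi arrangement
\[
\Shi(\Phi)=\{\alpha=0\}_{\alpha\in\Phi^+}\cup\{\alpha=1\}_{\alpha\in\Phi^+},
\]
whose cone is free \cite{yos-char}. Suyama and Yoshinaga \cite{sy} made this deformation explicit in type $A$. They wrote $\nabla_D^{-m}E$ and its derivatives as integrals, and obtained bases for the extended Catalan and Shi arrangements by discretizing the integrals. Bases for all root systems have now been given by Suyama \cite{suy}.

\subsection{The converse problem}

All of these results start from a reflection group. We ask whether the group is necessary. Freeness of $D(\A,1)$ does not detect it, since free arrangements without symmetry are abundant. We show that freeness of $D(\A,2)$ does.

\begin{itemize}
\item A real arrangement has a free double if and only if it is a product of Coxeter arrangements and arrangements of rank at most two (Theorem~\ref{thm:real}).
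\item An irreducible complex arrangement of rank at least three has a vector field whose partial derivatives form a basis of $D(\A,2)$ if and only if it comes from a well-generated group generated by reflections of order two (Theorem~\ref{thm:prim}).
\item If each hyperplane of an irreducible rational arrangement of rank at least three is replaced by two parallel hyperplanes, and the result has a free cone, then the result is a Shi arrangement (Theorem~\ref{thm:shi}).
\end{itemize}
No symmetry is assumed in these statements. We do not classify all complex arrangements with free double; Remark~\ref{rem:open} says what is left open.

Free constant multiplicities have previously been classified within special families, namely graphic arrangements (see \cite[Section 6]{dip}) and connected subgraph arrangements \cite{mrw}. The work closest to our method concerns Hirzebruch's question \cite{hir}, which asks whether $3n$ lines, each meeting the others in $n+1$ points, must form a reflection arrangement. Panov \cite{pan} answered it for real lines, and de Borbon \cite{db} gave another proof. De Borbon and Panov \cite{dbp1,dbp2} related its higher-dimensional form to the Dunkl connections of Couwenberg, Heckman and Looijenga \cite{chl}. We use their moment map argument in Lemma~\ref{lem:dbp}. For real arrangements of rank three, Panov's theorem could replace Propositions~\ref{prop:unique} and~\ref{prop:polar}. These two propositions, however, also hold over $\C$, and we do not use his theorem.

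In Section~\ref{sec:double} we collect numerical consequences of freeness and attach a Fuchsian system to a basis of $D(\A,2)$. In Section~\ref{sec:dunkl} we show that freeness produces a Hermitian product on $V$, and that the residues of the Fuchsian system are forced to be orthogonal projections. The three theorems are proved in Section~\ref{sec:main}.

\section{Double arrangements}\label{sec:double}

Put $N=|\A|$ and $Q=\prod_H\alpha_H$. A \emph{flat} is an intersection of hyperplanes of $\A$. For a flat $X$ we regard $\A_X=\{H\in\A\mid H\supset X\}$ as an arrangement in $V/X$, and we put $k_X=|\A_X|$. The set of flats of codimension two is $L_2$.

We call $\A$ \emph{irreducible} if the $\alpha_H$ span $V^*$ and $\A$ is not a product of two nonempty arrangements. In that case an endomorphism of $V^*$ having all $\alpha_H$ as eigenvectors is a scalar. We use three standard facts \cite{zie,atw}. A product has a free double if and only if each factor does. If $D(\A,2)$ is free, so is each $D(\A_X,2)$. Finally, $\ell$ elements of $D(\A,2)$ form a basis if and only if the determinant of their coefficients is a nonzero constant times $Q^2$.

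We begin with rank two, where the exponents are known \cite{st,wy}. We need the basis itself.

\begin{Lemma}\label{lem:two}
Let $\ell=2$ and $N=k\geq2$. For $v=(v_1,v_2)\in V$ put
\[
\theta_v=(k-1)Q\,\partial_v+(v_2x_1-v_1x_2)\big((\partial_2Q)\partial_1-(\partial_1Q)\partial_2\big).
\]
Then $\theta_v(\alpha_H)=\alpha_H^2\,\partial_v(Q/\alpha_H)$, and $\theta_v$ vanishes on $H$ if and only if $v\in H$. The fields $\theta_{(1,0)},\theta_{(0,1)}$ form a basis of $D(\A,2)$, so the exponents are $(k,k)$.
\end{Lemma}

\begin{proof}
The formula for $\theta_v$ does not depend on the linear coordinates, so assume $\alpha_H=x_2$ and write $Q=x_2q$. Euler's identity for $q$ gives $\theta_v(x_2)=x_2^2\partial_vq$. On $H$ we have $\theta_v(x_1)=v_2x_1q(x_1,0)$. The determinant of the two fields is $-(k-1)Q^2$.
\end{proof}

In rank two, the \emph{polar line} of $H$ is
\[
H^*=\{v\in V\mid \partial_v(Q/\alpha_H)\text{ vanishes on }H\}.
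\]
It is a line different from $H$. For arbitrary $\A$, $X\in L_2$ and $H\supset X$, let $R_H^X$ be the projection of $V/X$ onto $H/X$ along the polar line of $H/X$ in $\A_X$.

Next we introduce the number
\[
q(\A)=N+\sum_{X\in L_2}\Big(\frac{k_X^2}{2}-k_X\Big).
\]

\begin{Lemma}\label{lem:num}
Suppose that $D(\A,2)$ is free with exponents $2c_1\geq\dots\geq2c_\ell$.
\begin{enumerate}
\item We have $\sum c_i=N$ and $\sum c_i^2=q(\A)$.
\item A subspace of $V^*$ of dimension $r$ contains at most $c_1+\dots+c_r$ of the forms $\alpha_H$.
\item If $\A$ is irreducible and $\A=\A_1\sqcup\A_2$ with both parts nonempty, then $k_{H\cap K}\geq3$ for some $H\in\A_1$ and $K\in\A_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first equality follows from the determinant. By the local-global formula of Abe, Terao and Wakefield \cite{atw}, the second elementary symmetric function of the exponents equals the sum, over $X\in L_2$, of the product of the two exponents of $D(\A_X,2)$. By Lemma~\ref{lem:two} it is $\sum k_X^2$. Hence $4\sum c_i^2=4N^2-2\sum k_X^2$. Now substitute $N^2=N+\sum k_X(k_X-1)$.

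(2) Let $x_1,\dots,x_r$ span the subspace, and let $\theta_1,\dots,\theta_\ell$ be a homogeneous basis. Some $r\times r$ minor of $(\theta_j(x_i))_{i\leq r}$ is nonzero. Its degree is at most $2(c_1+\dots+c_r)$, and it is divisible by $\alpha_H^2$ for each $\alpha_H$ in the subspace.

(3) Suppose not. Put $D_i=D(\A_i,2)$ and consider the exact sequence
\[
0\to \Der_S/D(\A,2)\to \Der_S/D_1\oplus\Der_S/D_2\to C\to0,\qquad C=\Der_S/(D_1+D_2).
\]
The hyperplanes containing a subvariety of codimension at most two either all lie in one $\A_i$ or are just two in number. In both cases $C$ vanishes at the generic point of that subvariety. So a minimal prime $\mathfrak p$ of $C$ has height at least three. The first module has projective dimension at most one, so its depth at $\mathfrak p$ is at least two. The middle module embeds in $\bigoplus_H S/(\alpha_H^2)$, so its depth at $\mathfrak p$ is at least one. Then $C_{\mathfrak p}$ has positive depth, which is impossible. Thus $C=0$. In degree zero this says that $V=\bigcap_{H\in\A_1}H+\bigcap_{K\in\A_2}K$, and so $\A$ is a product.
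\end{proof}

When the exponents are all equal, a basis satisfies a Fuchsian system with constant residues.

\begin{Proposition}\label{prop:fuchs}
Suppose that $D(\A,2)$ is free with exponents $(h,\dots,h)$, and let $U$ be its part of degree $h$. There are idempotents $R_H\in\End U$ of rank one with the following properties.
\begin{enumerate}
\item $\ker R_H=\{\theta\in U\mid\theta(\alpha_H)\in\alpha_H^3S\}$.
\item For $X\in L_2$, some isomorphism $U\cong V/X\oplus\C^{\ell-2}$ carries $R_H$ to $R_H^X\oplus0$ for all $H\supset X$.
\item $\sum_HR_H=\frac h2\,\mathrm{id}$, and $\sum_{H\supset X}R_H^X=\frac{k_X}{2}\,\mathrm{id}$ for $X\in L_2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Psi(x)\colon U\to V$ be evaluation at $x$, and put $\Omega=\Psi^{-1}d\Psi$. This matrix of $1$-forms is holomorphic off $\A$ and invariant under scaling.

Let $p$ lie on $H$ and on no other hyperplane, and take $x_1=\alpha_H$. Near $p$ we have $\Psi=\diag(\alpha_H^2,1,\dots,1)\,G$ with $G$ holomorphic and invertible. Therefore
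\[
\Omega=G^{-1}dG+2\,G^{-1}e_{11}G\,\frac{d\alpha_H}{\alpha_H}.
\]
Put $R_H(p)=G(p)^{-1}e_{11}G(p)$. This is an idempotent of rank one, homogeneous of degree zero in $p$. Its image consists of the fields vanishing at $p$. Its kernel consists of those $\theta$ for which $\theta(\alpha_H)/\alpha_H^2$ vanishes at $p$. If $\ell=2$, then $R_H(p)$ is constant. By Lemma~\ref{lem:two}, it is then the projection onto $H$ along $H^*$, where $U$ is identified with $V$ by $v\mapsto\theta_v$.

In general, let $p$ be a point of $X\in L_2$ lying only on the hyperplanes of $\A_X$. Choose a complement to $X$, and let $\Psi_X$ be the evaluation map of $\A_X$. Near $p$ we have $\Psi=(\Psi_X\oplus1)\,G$ with $G$ holomorphic and invertible. Taking residues gives
\[
R_H=G^{-1}(R_H^X\oplus0)\,G\quad\text{on $H$ near $p$, for all $H\supset X$.}
\]
So $R_H$ is holomorphic on $H$ outside a subset of codimension two in $H$. It extends to $H$, and it is constant because it has degree zero. This proves (1) and (2).

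The form $\Omega-2\sum R_H\,d\alpha_H/\alpha_H$ is holomorphic on $V$ and invariant under scaling, so it is zero. Contracting with the Euler field gives the first equality of (3). The second is the first one applied to $\A_X$.
\end{proof}

\section{Dunkl families}\label{sec:dunkl}

A \emph{Dunkl family} on $\A$ is a family of idempotents $P_H\in\End V$ with $\ker P_H=H$ satisfying the following condition. For each $X\in L_2$, the images of the $P_H$ with $H\supset X$ span a plane $N_X$ complementary to $X$, and
\[
T_X=\sum_{H\supset X}P_H
\]
acts on $N_X$ as the scalar $k_X/2$. The family is \emph{orthogonal} if all $P_H$ are self-adjoint for some Hermitian product. Orthogonal families are the Dunkl systems of \cite{chl} with equal weights. We write $P_H=n_H\otimes\alpha_H$, so that $\alpha_H(n_H)=1$.

Since $T_X$ commutes with $P_H$ for $H\supset X$, the operator
\[
T=\sum_KP_K=P_H+\sum_{X\subset H}(T_X-P_H)
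\]
commutes with every $P_H$. If $\A$ is irreducible, $T$ is therefore the scalar $h/2$, where from now on $h=2N/\ell$. Applying $T$ to $n_H$ gives
\begin{equation}\label{eq:hir}
\sum_{X\in L_2,\ X\subset H}(k_X-2)=h-2\qquad(H\in\A).
\end{equation}
For $\ell=3$ this is Hirzebruch's condition.

A family of $n$ nonzero vectors in a space $W$ is \emph{stable} if each subspace $0\neq W'\neq W$ contains fewer than $n\dim W'/\dim W$ of them. We use the following case of the Kempf--Ness theorem \cite{kn} (see also \cite{bar,dbp2}). For a stable family there is a Hermitian product, unique up to a positive factor, for which the orthogonal projections onto the $n$ vectors add up to a scalar. We call this product \emph{balanced}. We say that $\A$ is stable if the family $(\alpha_H)$ is stable, and we then give $V$ the dual product. A stable arrangement is irreducible. An arrangement of $k\geq3$ lines in a plane is stable.

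Let $P_H$ $(H\in\A)$ be orthogonal projections of rank one on some Hermitian space, and suppose that every $T_X$ has rank at most two. Since $\tr T_X=k_X$, we have
\begin{equation}\label{eq:trace}
\tr T^2=N+\sum_{X\in L_2}(\tr T_X^2-k_X)\ \geq\ q(\A).
\end{equation}
Equality holds if and only if each $T_X$ has the eigenvalue $k_X/2$ twice. For a balanced product, $\tr T^2=N^2/\ell$. This proves the following lemma.

\begin{Lemma}[de Borbon--Panov \cite{dbp2}]\label{lem:dbp}
If $\A$ is stable and $q(\A)=N^2/\ell$, then the projections onto the lines $H^\perp$, taken for the balanced product, form a Dunkl family.
\end{Lemma}

Freeness of the double implies both hypotheses.

\begin{Proposition}\label{prop:metric}
Let $\A$ be irreducible with $D(\A,2)$ free. Then $\A$ is stable, $q(\A)=N^2/\ell$, and the exponents are $(h,\dots,h)$.
\end{Proposition}

\begin{proof}
We build a filtration $0=W_0\subset W_1\subset\dots\subset W_s=V^*$. Given $W_{j-1}$, choose $W_j\supsetneq W_{j-1}$ to maximize the ratio
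\[
\frac{\#\{H\mid\alpha_H\in W_j\setminus W_{j-1}\}}{\dim W_j/W_{j-1}},
\]
and to have the least dimension subject to this. The ratios are nonincreasing in $j$, and the images of the forms in $W_j/W_{j-1}$ make up a stable family. Let $\mu_1\geq\dots\geq\mu_\ell$ list the ratios, the $j$th one being repeated $\dim W_j/W_{j-1}$ times.

By Lemma~\ref{lem:num}(1) and (2), we have $\sum_{i\leq r}(c_i-\mu_i)\geq0$ for $r=\dim W_j$, with equality for $r=\ell$. Summation by parts gives $\sum\mu_i(c_i-\mu_i)\geq0$. Hence
\begin{equation}\label{eq:major}
q(\A)=\sum c_i^2\ \geq\ \sum\mu_i^2+\sum(c_i-\mu_i)^2.
\end{equation}

Now form the orthogonal sum of the spaces $W_j/W_{j-1}$, each with its balanced product. Let $P_H$ be the projection onto the image of $\alpha_H$ in this sum. The eigenvalues of $T$ are the $\mu_i$. Each $T_X$ has rank at most two, because the associated graded space of a plane is a plane. So \eqref{eq:trace} gives $\sum\mu_i^2\geq q(\A)$. Comparing with \eqref{eq:major}, we get $c_i=\mu_i$ for all $i$, and equality holds in \eqref{eq:trace}.

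Suppose that $s\geq2$. By Lemma~\ref{lem:num}(3), there is $X\in L_2$ with $k_X\geq3$ such that $W_1$ contains some, but not all, of the forms of $\A_X$. Then $W_1$ contains exactly one of them, and the other $k_X-1$ are proportional modulo $W_1$. So $T_X$ has the eigenvalues $1$ and $k_X-1$, contradicting equality in \eqref{eq:trace}. Thus $s=1$, and the assertions follow.
\end{proof}

In rank two an arrangement can carry many Dunkl families. In rank three this is not so.

\begin{Proposition}\label{prop:unique}
Let $\A$ be a stable arrangement of rank three with an orthogonal Dunkl family. Then $\A$ has no other Dunkl family.
\end{Proposition}

\begin{proof}
Let $(P_H)$ be any Dunkl family. Fix $X\in L_2$ with $k_X\geq3$, and fix $0\neq x\in X$. We claim that
\begin{equation}\label{eq:NX}
N_X=\ker\lambda_X,\qquad\text{where }\lambda_X=\sum_{K\not\supset X}\frac{\alpha_K}{\alpha_K(x)}.
\end{equation}
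Consider the symmetric bilinear map
\[
B(u,v)=\sum_{K\not\supset X}\frac{\alpha_K(u)\alpha_K(v)}{\alpha_K(x)}\,n_K.
\]
Let $H\supset X$ and $u\in H$. The ratio $\alpha_K(u)/\alpha_K(x)$ depends only on $X'=H\cap K$. So $B(u,\cdot)$ is a linear combination of the operators $T_{X'}-P_H$ with $X'\subset H$, and it commutes with $P_H$. Let $\beta\colon N_X\times N_X\to N_X$ be the restriction of $B$ followed by the projection along $X$. Let $u_H$ span $H\cap N_X$. Then
\begin{equation}\label{eq:comm}
\beta(u_H,\cdot)\text{ commutes with }P_H|_{N_X}\text{ for all }H\supset X.
\end{equation}

Write $\beta(u,v)=\lambda(u)v+\lambda(v)u+\gamma(u,v)$, where $\lambda$ is linear and $\tr\gamma(u,\cdot)=0$ for all $u$. The cubic form $\det(\gamma(u,u),u)$ determines $\gamma$, since it can vanish identically only if $\gamma(u,u)$ is a linear form times $u$. By \eqref{eq:comm} this cubic vanishes at each $u_H$. Hence $\gamma=0$ if $k_X\geq4$.

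Suppose that $k_X=3$. The three operators $u_H\otimes\alpha_H$ on $N_X$ are linearly independent, so the $P_H|_{N_X}$ are determined by their kernels and their sum. Thus the $1-2P_H$ are the reflections of a group $\mathfrak S_3$ of type $A_2$ acting on $N_X$. There is a nonzero $\mathfrak S_3$-equivariant symmetric bilinear map $\gamma_0\colon N_X\times N_X\to N_X$. It is trace-free and satisfies \eqref{eq:comm}, so its cubic form also vanishes at the three $u_H$. Therefore $\gamma$ is a multiple of $\gamma_0$.

In both cases $\beta-\gamma$ satisfies \eqref{eq:comm}. So $\lambda(u_H)n_H+\lambda(n_H)u_H$ is a multiple of $n_H$, which means that $\lambda(n_H)=0$. The $n_H$ span $N_X$, so $\lambda=0$. Hence $\tr\beta(u,\cdot)=0$ for all $u\in N_X$. For such $u$ we also have $B(u,x)=(T-T_X)u\in N_X$. It follows that
\[
\lambda_X(u)=\tr B(u,\cdot)=\tr\beta(u,\cdot)=0.
\]
Since $\lambda_X(x)=N-k_X\neq0$, this proves \eqref{eq:NX}.

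So $N_X$ is the same for all Dunkl families when $k_X\geq3$, and it equals $X^\perp$. Stability gives $k_X<h$ for all $X\in L_2$. By \eqref{eq:hir}, each $H$ then contains two distinct flats $X,X'$ with $k_X,k_{X'}\geq3$. Therefore $n_H\in X^\perp\cap X'^\perp=H^\perp$.
\end{proof}

We now apply this uniqueness to the residues of the Fuchsian system.

\begin{Proposition}\label{prop:polar}
Let $\A$ be irreducible of rank at least three, with $D(\A,2)$ free. Let $X\in L_2$ with $k_X\geq3$. Then every line of $\A_X$ is orthogonal to its polar line for the balanced product of $\A_X$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:num}(3), there are $H\supset X$ and $K\not\supset X$ with $k_{H\cap K}\geq3$. The localization at $X\cap K$ has rank three and has two flats of codimension two lying on at least three hyperplanes, so it is irreducible. Its double is free. We may therefore assume that $\ell=3$.

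By Proposition~\ref{prop:metric}, Proposition~\ref{prop:fuchs} applies. Let $\psi_H\in U$ span the image of $R_H$. By Proposition~\ref{prop:fuchs}(2), the $\psi_H$ with $H\supset Y$ are pairwise independent and span a plane $U_Y$, for each $Y\in L_2$. We check that $\psi_L\notin U_Y$ if $L\not\supset Y$.

Otherwise the set $\mathcal S=\{M\in\A\mid\psi_M\in U_Y\}$ is not a pencil. For distinct $M,M'\in\mathcal S$ we have $U_{M\cap M'}=U_Y$. So all hyperplanes containing $M\cap M'$ belong to $\mathcal S$, and their residues add up to a scalar on $U_Y$. Each $M\in\mathcal S$ contains $\nu_M\geq2$ such flats $M\cap M'$. On $U_Y$ we get
\[
\sum_{M'\in\mathcal S}R_{M'}=(\text{scalar})-(\nu_M-1)R_M\qquad\text{for every }M\in\mathcal S.
\]
The left side is then not a scalar, but it has at least three pairwise independent eigenvectors $\psi_M$ in a plane. This is impossible.

Regard the $\psi_H$ as linear forms on $U^*$. They span $U$ by Proposition~\ref{prop:fuchs}(3). By what we have just shown, they define an arrangement $\A'$ with the same intersection lattice as $\A$. Stability and the number $q$ depend only on this lattice. So $\A'$ has an orthogonal Dunkl family, by Proposition~\ref{prop:metric} and Lemma~\ref{lem:dbp}.

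By Proposition~\ref{prop:fuchs}(2) and (3), the transposes of the $R_H$ also form a Dunkl family on $\A'$. By Proposition~\ref{prop:unique} it is the orthogonal one. So the $R_H$ are self-adjoint for a Hermitian product on $U$. Restricting to $U_X$, we see that the $R_H^X$ are self-adjoint for a Hermitian product on $V/X$. They add up to a scalar, so this product is the balanced one.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{A characterization of Coxeter arrangements}

An arrangement is \emph{real} if its forms have real coefficients in suitable coordinates. We call $\A$ \emph{locally real} if $\A_X$ is real for every $X\in L_2$. Equivalently, the points of $\mathbb P(V/X)$ given by $\A_X$ lie on a circle. This is automatic when $k_X\leq3$.

\begin{Proposition}\label{prop:refl}
Let $\A$ be irreducible and locally real, of rank at least three, with $D(\A,2)$ free. Then $\A$ is the reflection arrangement of a finite group all of whose reflections have order two.
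\end{Proposition}

\begin{proof}
Give $V$ the balanced product. By Proposition~\ref{prop:metric} and Lemma~\ref{lem:dbp}, the projections $P_H$ onto $H^\perp$ form a Dunkl family. Put $s_H=1-2P_H$. We show that $s_H$ preserves $\A_X$ for every $X\in L_2$ with $X\subset H$. If $k_X=2$, the two normals are orthogonal and this is clear.

Let $k=k_X\geq3$. The product induced on $V/X\cong X^\perp$ is the balanced product of $\A_X$. By uniqueness it is invariant under complex conjugation, so it comes from a Euclidean product on a real plane. Let the lines of $\A_X$ have angles $\varphi_1<\dots<\varphi_k<\varphi_1+\pi$. Proposition~\ref{prop:polar} says that
\[
\sum_{i\neq j}\cot(\varphi_i-\varphi_j)=0\qquad(j=1,\dots,k).
\]
We conclude by the classical argument of Stieltjes. These equations say that $(\varphi_j)$ is a critical point of $\sum_{i<j}\log\sin(\varphi_j-\varphi_i)$. This function is strictly concave modulo simultaneous rotation, and equally spaced angles give a critical point. So the lines are equally spaced, and $s_H$ permutes them.

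Every $K\neq H$ belongs to $\A_{H\cap K}$, so $s_H$ permutes $\A$. Let $W$ be the group generated by the $s_H$. An element of $W$ preserving every hyperplane of $\A$ is a scalar of determinant $\pm1$. Hence $W$ is finite.

Let $\mathcal O$ be a $W$-orbit of reflecting hyperplanes. The product of its forms is a semi-invariant. Its character is faithful on the pointwise stabilizer of each member of $\mathcal O$, and trivial on all other reflections. This character is nontrivial on some $s_H$, so $\mathcal O\subset\A$. Its values are $\pm1$, so all reflections have order two.
\end{proof}

\begin{Theorem}\label{thm:real}
For a real arrangement $\A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $D(\A,2)$ is free.
\item[(b)] $D(\A,m)$ is free for every $m\geq0$.
\item[(c)] $\A$ is a product of Coxeter arrangements and arrangements of rank at most two.
\end{enumerate}
\end{Theorem}

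\begin{proof}
Terao's theorem \cite{ter} shows that (c) implies (b), and (b) implies (a). Assume (a). We may suppose that $\A$ is irreducible of rank at least three. By uniqueness, its balanced product is invariant under complex conjugation. So the reflections $s_H$ in the proof of Proposition~\ref{prop:refl} are real, and $W$ is a finite Coxeter group.
\end{proof}

\subsection{A characterization of the primitive derivation}

For $\zeta=\sum f_i\partial_i$ and $v\in V$, write $\nabla_v\zeta=\sum(\partial_vf_i)\partial_i$. Following \cite{arsy}, a homogeneous $\zeta\in\Der_S$ is \emph{$2$-universal} if $\nabla_{\partial_1}\zeta,\dots,\nabla_{\partial_\ell}\zeta$ form a basis of $D(\A,2)$. The model is $\nabla_D^{-1}E$. For the braid arrangement it is, up to a constant factor, the Bandlow--Musiker field
\[
\sum_{i,j}\Big(\int_{x_i}^{x_j}\prod_p(t-x_p)\,dt\Big)\partial_i
\]
of \cite{sy}. Recall that an irreducible reflection group of rank $\ell$ is \emph{well-generated} if $\ell$ reflections generate it.

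\begin{Theorem}\label{thm:prim}
For an irreducible complex arrangement $\A$ of rank at least three, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ has a $2$-universal vector field.
\item[(b)] $\A$ is locally real and $D(\A,2)$ is free.
\item[(c)] $\A$ is the reflection arrangement of a well-generated group all of whose reflections have order two.
\end{enumerate}
\end{Theorem}

\begin{proof}
If (c) holds, then $\nabla_D^{-1}E$ is $2$-universal by \cite{arsy} (by \cite{yos-prim} for Coxeter groups). So (c) implies (a).

Assume (a), and let $\zeta$ be $2$-universal. Identify $V$ with $U$ by $v\mapsto\nabla_v\zeta$. All derivatives of $\zeta(\alpha_H)$ are divisible by $\alpha_H^2$, so $\zeta(\alpha_H)$ is divisible by $\alpha_H^3$. The same is then true of $(\nabla_v\zeta)(\alpha_H)$ for $v\in H$. Hence $\ker R_H=H$ by Proposition~\ref{prop:fuchs}(1).

Let $k_X\geq3$. The isomorphism of Proposition~\ref{prop:fuchs}(2) carries $X$, the common kernel of the $R_H$ with $H\supset X$, to $0\oplus\C^{\ell-2}$. So it induces a linear automorphism $g$ of $V/X$ sending each line of $\A_X$ to its polar line. By Proposition~\ref{prop:polar}, $g$ followed by $L\mapsto L^\perp$ is an antiholomorphic automorphism of $\mathbb P(V/X)$ fixing the $k_X$ points of $\A_X$. Its square is holomorphic with three fixed points, so it is an involution. Its fixed set is therefore a circle. This proves (b).

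Assume (b), and let $W$ be the group given by Proposition~\ref{prop:refl}. By the classification of Shephard and Todd \cite{sht}, the irreducible groups of rank at least three that have only reflections of order two and are not well-generated are $G(2r,r,\ell)$ with $r\geq2$, and $G_{31}$. The arrangement of each has a localization $xy(x^{2r}-y^{2r})=0$ with $r\geq2$, which is not real. So $W$ is well-generated.
\end{proof}

\subsection{A characterization of Shi arrangements}

Let $\A$ be a real arrangement in $\R^\ell$. A \emph{doubling} of $\A$ is an affine arrangement $\E$ obtained by replacing each $H\in\A$ by two distinct real hyperplanes parallel to $H$. Suppose that the cone $c\E$ is free. Then $D(\A,2)$ is free, and its exponents together with $1$ are those of $c\E$ \cite{zie}. We first classify the free doublings in the two planar cases that we need.

\begin{Lemma}\label{lem:plane}
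Let $\A$ be the Coxeter arrangement of type $A_2$ or $B_2$, and let $\E$ be a doubling with $c\E$ free. Then there are affine coordinates $x,y$ in which $\E$ is given by $x,y,x+y\in\{0,1\}$ in type $A_2$, and by $x,y,x+y,x-y\in\{0,1\}$ in type $B_2$.
\end{Lemma}

\begin{proof}
Let $k=|\A|$. Write $m_p$ for the number of lines of $\E$ through an intersection point $p$, and $t_i$ for the number of $p$ with $m_p=i$. By Lemma~\ref{lem:two} and Terao's factorization theorem \cite{ot}, the characteristic polynomial of $\E$ is $(t-k)^2$. Together with a count of nonparallel pairs, this gives
\begin{equation}\label{eq:count}
\sum_p(m_p-1)=k^2,\qquad\sum_p\binom{m_p}{2}=2k(k-1).
\end{equation}
So $t_3=3$ if $k=3$, and $t_3+3t_4=8$ if $k=4$.

Consider the six lines in three given directions. Four of them bound a parallelogram, and the triple points of the six lines are among its vertices. The other two lines cover at most three vertices. If they cover three, then one is a diagonal and the other passes through a third vertex. In that case the six lines are $x,y,x+y\in\{0,1\}$ in suitable coordinates. This settles $k=3$.

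Let $k=4$, and suppose that any three directions give at most two triple points. Summing over the four choices gives $t_3+4t_4\leq8$. So $t_4=0$ and $t_3=8$, and then $t_2=0$ by \eqref{eq:count}. After adding the line at infinity we have a real arrangement with only triple points, contrary to the Sylvester--Gallai theorem.

So $\E$ contains the lines $x,y,x+y\in\{0,1\}$. These six lines are preserved by the permutations of $x,y,1-x-y$. Since the four directions are harmonic, we may assume that the last two lines are $x-y=t$ and $x-y=t'$. The six lines have triple points $(0,0),(1,0),(0,1)$ and double points $(1,1),(1,-1),(-1,1)$. So the line $x-y=t$ meets them in $6-\delta(t)$ points, where $\delta(0)=3$, $\delta(\pm1)=2$, $\delta(\pm2)=1$, and $\delta=0$ otherwise. Now \eqref{eq:count} reads $9+12-\delta(t)-\delta(t')=16$. Hence $\{t,t'\}=\{0,1\}$, after exchanging $x$ and $y$ if necessary.
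\end{proof}

\begin{Theorem}\label{thm:shi}
Let $\A$ be an irreducible real arrangement of rank at least three, and let $\E$ be a doubling of $\A$.
\begin{enumerate}
\item If $c\E$ is free, then $\A$ is a Coxeter arrangement.
\item Suppose that $\A$ is not of type $H_3$ or $H_4$; this holds if $\A$ is defined over $\mathbb Q$. Then $c\E$ is free if and only if $\E$ is affinely equivalent to $\Shi(\Phi)$ for a crystallographic root system $\Phi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:real}. The arrangements $H_3$ and $H_4$ are not defined over $\mathbb Q$, since five equally spaced lines have irrational cross-ratios. Shi arrangements have free cones by \cite{yos-char}.

For the remaining implication, let $c\E$ be free. Then $\A$ is a Coxeter arrangement whose irreducible localizations of rank two have type $A_2$ or $B_2$. Scale each $\alpha_H$ so that the two hyperplanes parallel to $H$ are $\alpha_H=a$ and $\alpha_H=a+1$ for some $a\in\R$. This fixes $\alpha_H$ up to sign. Put $\Phi=\{\pm\alpha_H\}$. For $\alpha\in\Phi$, write the two hyperplanes as $\alpha=a_\alpha$ and $\alpha=a_\alpha+1$, so that $a_{-\alpha}=-a_\alpha-1$.

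Let $k_X\geq3$. The hyperplanes of $\E$ parallel to $X$ form a doubling of $\A_X$. Its cone is a localization of $c\E$, so it is free. By Lemma~\ref{lem:plane}, the elements of $\Phi$ vanishing on $X$ form a crystallographic root system $\Phi_X$ of type $A_2$ or $B_2$. Its invariant product is the balanced product of $\A_X$, so it is proportional to the one induced by the Coxeter group of $\A$. If $k_X=2$, the two forms are orthogonal. Hence $\Phi$ is closed under its reflections and has integral Cartan numbers. So $\Phi$ is an irreducible crystallographic root system.

In the coordinates of Lemma~\ref{lem:plane}, every $\gamma\in\Phi_X$ takes a value in $\{a_\gamma,a_\gamma+1\}$ at $(0,0)$, and a value in the open interval $(a_\gamma,a_\gamma+1)$ at $(1/2,1/4)$. Therefore
\begin{equation}\label{eq:shi}
a_{\alpha+\beta}-a_\alpha-a_\beta\in\{0,1\}\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi.
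\end{equation}
Translate $\E$ so that $a_\alpha=0$ for the simple roots. By \eqref{eq:shi}, all $a_\alpha$ are then integers. Integers satisfying \eqref{eq:shi} are the coordinates of an alcove, by a theorem of Shi \cite{shi}. We recall the argument.

The affine Weyl group acts on such arrangements $\E$ and preserves integrality and \eqref{eq:shi}. The number $\sum_{\alpha\in\Phi^+}|a_\alpha|$ counts the hyperplanes $\alpha=j$, with $\alpha\in\Phi^+$ and $j\in\Z$, that separate the fundamental alcove from the strip $a_\alpha<\alpha<a_\alpha+1$. If one of them is a wall of the fundamental alcove, reflecting in it lowers this number by one. So we may assume that none is a wall. Then $a_\alpha\geq0$ for the simple roots, and $a_\alpha\leq0$ for the highest root. By \eqref{eq:shi}, $a_\alpha$ does not decrease when a simple root is added to $\alpha$. Hence $a_\alpha=0$ for all $\alpha\in\Phi^+$, that is, $\E=\Shi(\Phi)$.
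\end{proof}

\begin{Remark}\label{rem:open}
The word ``real'' cannot be dropped from Theorem~\ref{thm:real}, and ``locally real'' cannot be dropped from Theorem~\ref{thm:prim}(b). For $r\geq3$, the arrangement of $G(r,1,\ell)$ is not locally real but has a free double \cite{hmrs}. We expect every irreducible complex arrangement of rank at least three with free double to be a reflection arrangement, but we have not proved this. We have shown that such an arrangement is stable, satisfies \eqref{eq:hir}, and satisfies the condition of Proposition~\ref{prop:polar}. The expectation would therefore follow from a positive answer to Hirzebruch's question in the form given in \cite{dbp1}. Doublings of $H_3$ and $H_4$ are not treated here.
\end{Remark}

\end{document}
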